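\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Sharp and Distinct Intermittency Thresholds for the Parabolic Anderson
Model Driven by a Poisson System of Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that independent random walks move on $\Z^d$ in Poisson equilibrium,
and that they catalyse the growth of a population with diffusion constant
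$\kappa$. Let $\lambda_p(\kappa)$ be the $p$th annealed Lyapunov exponent of
the population. G\"artner, den Hollander and Maillard conjectured that in high
dimensions there are strictly increasing thresholds $\kappa_2<\kappa_3<\cdots$
such that $\lambda_p>\lambda_{p-1}$ if and only if $\kappa<\kappa_p$. We prove
this for every $d\ge5$ and for all moments whose exponent is finite. We also
show that each transition is of first order: below the threshold,
$\lambda_p-\lambda_1$ is comparable to $\kappa_p-\kappa$. The medium is
infinitely divisible, so its exponential moments are determined by a single
particle. This representation yields a correlation inequality which shows, in
every dimension $d\ge3$, that $\lambda_p-\lambda_1$ is monotone in $\kappa$.
\end{abstract}

\section{Introduction}

A stationary positive random field $u(x,t)$ is called \emph{$p$-intermittent}
if $\lambda_p>\lambda_{p-1}$, where
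\begin{equation}\label{eq:lyap}
 \lambda_p=\lim_{t\to\infty}\frac1{pt}\log\EE\big[u(0,t)^p\big]
\end{equation}
is the $p$th \emph{annealed Lyapunov exponent}. In that case the $p$th moment
is carried by peaks which are exponentially rare. The standard setting for this
phenomenon is the parabolic Anderson model
\begin{equation}\label{eq:pam}
 \partial_tu(x,t)=\kappa\Delta u(x,t)+\gamma\,\xi(x,t)u(x,t),
 \qquad u(\cdot,0)\equiv1,\qquad x\in\Z^d,
\end{equation}
in which $\Delta$ is the discrete Laplacian and $\xi$ is a random medium.

We take $\xi(x,t)$ to be the number of particles at $(x,t)$ in a Poisson
system of independent simple random walks. Then $u$ is the conditional mean
density of a population which diffuses, and which branches on meeting these
particles. Kesten and Sidoravicius \cite{KS} studied the survival of this
population. G\"artner and den Hollander \cite{GdH} determined when $\lambda_p$
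is finite, and found its behaviour as $\kappa\to0$ and $\kappa\to\infty$. Their
results give intermittency for small $\kappa$. For $d\ge4$ their large-$\kappa$
asymptotics do not depend on $p$, and they conjectured that intermittency
disappears for large $\kappa$ if $d$ is large enough
\cite[Conjecture 1.8]{GdH}. G\"artner, den Hollander and Maillard
\cite[Section 2.3]{GdHM} then proposed a complete phase diagram.

\medskip\noindent\textbf{Conjecture} (\cite{GdHM}). \emph{For $d\ge4$ there are
numbers $0<\kappa_2<\kappa_3<\cdots$ such that $u$ is $p$-intermittent exactly
when $0\le\kappa<\kappa_p$.}\medskip

The conjecture concerns those $p$ for which $\lambda_p<\infty$. We prove it for
all $d\ge5$. That the curves $\lambda_p(\kappa)$ and $\lambda_1(\kappa)$ meet at
all is the easy part, and we include a proof because we need it. Our main
results are that the curves never separate again, that they meet at a nonzero
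angle, and that different moments meet $\lambda_1$ at different points.

Parts of this picture are known for media with simpler dependence. If $\xi$ is
white noise then $\lambda_1$ does not depend on $\kappa$, and Carmona and
Molchanov \cite{CM} obtained thresholds $\kappa_2\le\kappa_3\le\cdots$ for
$d\ge3$. Greven and den Hollander \cite{GrdH} proved strict inequalities
between them in sufficiently high dimension. For finitely many catalysts,
Castell, G\"un and Maillard \cite[Section 1.4]{CGM} proved that the $(p-1)$th
and $p$th thresholds differ when $d$ is large in terms of $p$. Moments of
directed polymers have been analysed by martingale methods, see Junk and Lacoin
\cite{JL}, but these methods need a medium that is independent in time. Our
medium has polynomially decaying correlations. Moreover, both $\lambda_p$ and
$\lambda_1$ decrease strictly in $\kappa$ and neither is explicit, so even the
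existence of a single threshold requires an argument.

We start from a formula which Ghosh \cite{Gh} used for large deviations of
infinitely divisible processes driven by Markov chains. The logarithm of an
exponential moment of a Poisson system is an integral over the path of one
particle. We then cut that path at its successive visits to the set being
observed, and the tail of the time between visits governs the result. For the
model \eqref{eq:pam} the first step already appears in
\cite[Proposition 2.1]{GdH}. Here the set being observed consists of $p$ random
walks. Cutting at the visits writes their interaction as a sum of positive
definite functions, which gives a correlation inequality. A second
decomposition, at the times when two of the walks are close, shows that the
transition is of first order. H\"older's inequality then forces the thresholds
apart.

Section \ref{sec:back} collects standard facts. Section \ref{sec:main}
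describes the model and states the results, and Section \ref{sec:proofs}
contains their proofs. Section \ref{sec:ex} locates the thresholds in two
parameter regimes.

\section{Notation and Background}\label{sec:back}

\subsection{The Exponential Formula}
If $\mathcal N$ is a Poisson random measure with intensity $m$ and $F\ge0$ is
measurable, then
\begin{equation}\label{eq:expformula}
 \log\EE\exp\Big(\int F\,d\mathcal N\Big)=\int(e^F-1)\,dm .
\end{equation}

\subsection{Random Walk Estimates}
Put $\Delta f(x)=\sum_{|e|=1}(f(x+e)-f(x))$. For $\rho>0$ let $q_t$ be the
transition kernel of the walk on $\Z^d$ with generator $\rho\Delta$. Then
\begin{equation}\label{eq:fourier}
 q_t(x)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\cos(k\cdot x)
 \exp\Big(-2\rho t\sum_{\alpha=1}^d(1-\cos k_\alpha)\Big)dk,
\end{equation}
and for $t>0$
\begin{equation}\label{eq:rw}
 0<q_t(x)\le q_t(0)\le C_d(1+\rho t)^{-d/2},\qquad
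 \|q_t\|_2^2=q_{2t}(0),\qquad |x|^2q_t(x)\le2d\rho t .
\end{equation}
We write $G=\int_0^\infty q_t(0)\,dt$, which is finite when $d\ge3$.

\subsection{Matrices}
We use the following facts.
\begin{enumerate}[(1)]
\item The entrywise product of positive semidefinite matrices is positive
semidefinite. The entries of such a matrix have a nonnegative sum.
\item For a matrix $K$ with nonnegative entries, the $\ell^2$ operator norm
$\|K\|$ is increasing in the entries. It is at most the geometric mean of the
supremum of the row sums and the supremum of the column sums (Schur's test).
\item If this $K$ is also symmetric, then $\|K^n\|=\|K\|^n$, and $\|K\|$ is the
supremum of $\langle\phi,K\phi\rangle$ over unit vectors $\phi\ge0$.
\end{enumerate}

\subsection{Conventions}
The letters $c$ and $C$ denote positive constants whose values may change. They
may depend on the fixed parameters of the model, but never on the time horizon.
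Dependence on $\kappa$ is specified where it matters. For a probability measure
$\Q$ we write $\Q[F]$ for the expectation of $F$.

\section{Intermittency in a Poisson Medium}\label{sec:main}

\subsection{The Setting}
Fix $\nu,\gamma,\rho>0$. Start a Poisson number of particles with mean $\nu$ at
each site, independently, and let them move independently with generator
$\rho\Delta$. Let $\xi(x,t)$ count the particles at $x$ at time $t$. The
solution of \eqref{eq:pam} is given by the Feynman--Kac formula
\begin{equation}\label{eq:FK}
 u(x,t)=E_x\exp\Big(\gamma\int_0^t\xi(X_s,t-s)\,ds\Big),
\end{equation}
where $X$ has generator $\kappa\Delta$. We use the following result, stated in
our normalization.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{GdH}}]\label{thm:known}
The limit \eqref{eq:lyap} exists, and it is finite if and only if
$p\gamma G<1$. In that case $\kappa\mapsto\lambda_p(\kappa)$ is continuous,
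convex and strictly decreasing on $[0,\infty)$, and
$\lambda_p(0)=\nu\gamma/(1-p\gamma G)$.
\end{theorem}

The following assumption is in force from now on.

\begin{assumption}\label{ass}
The dimension is $d\ge3$, and $p\ge2$ is an integer with $p\gamma G<1$.
\end{assumption}

\subsection{Chain Representation}
Let $X=(X^1,\dots,X^p)$ consist of $p$ independent walks with generator
$\kappa\Delta$. Write $P_x$ and $E_x$ when it starts at $x\in\Z^{pd}$, and omit
the subscript when $x=0$. A \emph{chain} in an interval $J$ consists of $k\ge2$
times $s_1<\dots<s_k$ in $J$ and labels $i_1,\dots,i_k\in\{1,\dots,p\}$. Its
\emph{span} is $[s_1,s_k]$. Define
\begin{equation}\label{eq:W}
 W_J(X)=\nu\sum_{k\ge2}\gamma^k\sum_{i_1,\dots,i_k}\
 \int\limits_{\substack{s_1<\dots<s_k\\ \text{in }J}}\ \prod_{m=1}^{k-1}
 q_{s_{m+1}-s_m}\big(X^{i_{m+1}}_{s_{m+1}}-X^{i_m}_{s_m}\big)\,ds_1\cdots ds_k .
\end{equation}
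The law of $\xi$ on $[0,t]$ is invariant under time reversal. Apply
\eqref{eq:expformula} to the Poisson measure of particle paths $Y$, with
$F(Y)=\gamma\sum_i\int_0^t1\{Y_s=X^i_s\}ds$. Expand $e^F-1$ and use the Markov
property of $Y$ at the ordered times $s_1,\dots,s_k$. Summing over the starting
point of $Y$ gives
\begin{equation}\label{eq:moment}
 \EE\prod_{i=1}^pu(x_i,t)=e^{p\nu\gamma t}E_x\exp W_{[0,t]}(X).
\end{equation}

Split $W=W^\circ+W^\times$, where $W^\circ$ collects the chains with constant
label. Then $W^\circ_J(X)=\sum_iw_J(X^i)$, where $w_J$ is \eqref{eq:W} for a
single walk. It depends only on the increments of that walk in $J$. Let $\Q_t$
and $\Q_t^\circ$ be the probability measures with densities proportional to
$\exp W_{[0,t]}$ and $\exp W^\circ_{[0,t]}$ with respect to $P$. Under
$\Q_t^\circ$ the $p$ walks are independent. Write $\Q^\circ_{t,x}$ for the same
measure with the walks started at $x$. By \eqref{eq:moment},
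\begin{equation}\label{eq:Theta}
 \Theta_t(\kappa):=\frac{\EE[u(0,t)^p]}{(\EE u(0,t))^p}
 =\Q_t^\circ\big[\exp W^\times_{[0,t]}\big].
\end{equation}
Our object of study is the gap
\[
 \Gamma_p(\kappa):=\lambda_p(\kappa)-\lambda_1(\kappa)
 =\lim_{t\to\infty}\frac1{pt}\log\Theta_t(\kappa)\ge0 .
\]

\subsection{Thresholds and Their Order}

\begin{theorem}[Single Threshold]\label{thm:mono}
For $0\le\kappa\le\kappa'$,
\begin{equation}\label{eq:mono}
 0\le\Gamma_p(\kappa)-\Gamma_p(\kappa')\le2d(\kappa'-\kappa).
\end{equation}
There is $\kappa_p\in(0,\infty]$ such that $u$ is $p$-intermittent for
$\kappa<\kappa_p$, while $\lambda_1=\dots=\lambda_p$ for $\kappa\ge\kappa_p$.
\end{theorem}

\begin{theorem}[First Order Transition]\label{thm:first}
Let $d\ge5$. Then $\kappa_p<\infty$, and there is $c>0$ such that
\begin{equation}\label{eq:first}
 c(\kappa_p-\kappa)\le\lambda_p(\kappa)-\lambda_1(\kappa)\le2d(\kappa_p-\kappa)
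 \qquad\text{for all }0\le\kappa\le\kappa_p .
\end{equation}
\end{theorem}

\begin{theorem}[Distinct Thresholds]\label{thm:strict}
Let $d\ge5$ and $(p+1)\gamma G<1$. Then $\kappa_p<\kappa_{p+1}$.
\end{theorem}

\begin{remark}
Together these theorems prove the conjecture of \cite{GdHM} for $d\ge5$, with
no smallness condition on the parameters. The conjecture also includes $d=4$.
For $d=3,4$ we prove only Theorem \ref{thm:mono}, and we make no claim about
whether $\kappa_p$ is finite.
\end{remark}

\begin{remark}
The function $\lambda_1$ is convex, and it agrees with $\lambda_p$ to the right
of $\kappa_p$. Hence \eqref{eq:first} shows that $\lambda_p$ is not
differentiable at $\kappa_p$.
\end{remark}

\begin{remark}
Several tools below have a long history. Lemma \ref{lem:ginibre} uses the
duplicated variables of Ginibre \cite{Gi}. See \cite{RS} for the same device on
lattices, and \cite{SS} for correlation inequalities for self-interacting
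walks. The comparison of two states in Lemma \ref{lem:deficit} is in the spirit
of \cite{Le,MMP}. The Poisson process of intervals in Lemma \ref{lem:heat}
comes from the work of Mukherjee and Varadhan \cite{MV} on the polaron; see
also \cite{BP}. Lemma \ref{lem:khas} is Khasminskii's argument \cite{Kh}. Lemma
\ref{lem:contact} is a path space substitute for the Birman--Schwinger analysis
of Klaus and Simon \cite{KlS}, who found linear threshold behaviour for
Schr\"odinger operators in dimensions $d\ge5$.
\end{remark}

\section{Proof of Theorems \ref{thm:mono}, \ref{thm:first} and
\ref{thm:strict}}\label{sec:proofs}

We first deduce the theorems from six lemmas, which are stated and proved
afterwards. Let $N_J$ be the total number of jumps of $X$ during $J$.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
For $\kappa>0$ the law of $X$ on $[0,t]$ has density
$\kappa^{N_{[0,t]}}e^{-2dp(\kappa-1)t}$ with respect to its law for $\kappa=1$.
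Therefore
\begin{equation}\label{eq:deriv}
 -\frac{d}{d\kappa}\log\Theta_t(\kappa)
 =\frac{\Q_t^\circ[N_{[0,t]}]-\Q_t[N_{[0,t]}]}{\kappa}.
\end{equation}
By Lemma \ref{lem:ginibre} the right side lies between $0$ and $2dpt$.
Integrate, divide by $pt$ and let $t\to\infty$. This gives \eqref{eq:mono} for
$\kappa>0$, and continuity extends it to $\kappa=0$. By Theorem
\ref{thm:known}, $\Gamma_p(0)>0$. Hence $\{\kappa:\Gamma_p(\kappa)>0\}$ is an
interval $[0,\kappa_p)$ with $\kappa_p>0$.

By H\"older's inequality $m\mapsto m\lambda_m$ is convex on $\{0,\dots,p\}$,
with value $0$ at $m=0$. Thus $\lambda_m$ is the average of the first $m$ terms
of a nondecreasing sequence. It follows that $\lambda_p=\lambda_{p-1}$ if and
only if $\lambda_1=\dots=\lambda_p$, that is, if and only if $\Gamma_p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By \eqref{eq:cross} and Lemma \ref{lem:khas}, we have $\Theta_t(\kappa)\le2$
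for all $t$ as soon as $\kappa\ge C_0B[q]$. The number $[q]$ is finite by
\eqref{eq:rw}, because $d\ge5$. Hence
\begin{equation}\label{eq:upper}
 \kappa_p\le C_0B[q]<\infty .
\end{equation}
The upper bound in \eqref{eq:first} follows from \eqref{eq:mono}.

For the lower bound apply Lemma \ref{lem:deficit} with $\kappa_-=\kappa_p/2$
and $\kappa_+=\kappa_p$. Integrate \eqref{eq:deriv} from
$\kappa\in[\kappa_p/2,\kappa_p)$ to $\kappa_p$, and let $t\to\infty$ through
the integers. The integrand is nonnegative, so Fatou's lemma gives
$\Gamma_p(\kappa)\ge c(\kappa_p-\kappa)$. Since $\Gamma_p$ is nonincreasing,
the bound holds on $[0,\kappa_p]$ with $c/2$ in place of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Fix $\xi$ and $t$, and let $v(\beta)=e^{2d\kappa t}u(0,t)$ for
$\kappa=e^\beta$. By \eqref{eq:FK}, $v$ is a power series in $e^\beta$ with
nonnegative coefficients. Hence $v$ is log-convex, and for $\eps>0$
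\[
 v(\beta-\eps)\le v(\beta)^{1-1/p^2}\,v(\beta-p^2\eps)^{1/p^2}.
\]
Raise this to the power $p$ and apply H\"older's inequality with exponents
$p/(p-1)$ and $p$:
\[
 \EE\big[v(\beta-\eps)^p\big]\le\big(\EE[v(\beta)^{p+1}]\big)^{(p-1)/p}
 \big(\EE[v(\beta-p^2\eps)]\big)^{1/p}.
\]
In terms of $\mu_m(\beta)=\lambda_m(e^\beta)+2de^\beta$ this yields
\begin{equation}\label{eq:holder}
 \mu_p(\beta-\eps)\le(1-p^{-2})\,\mu_{p+1}(\beta)+p^{-2}\mu_1(\beta-p^2\eps).
\end{equation}

Take $\beta=\log\kappa_p$ and suppose that $\Gamma_{p+1}(\kappa_p)=0$. Then
$\mu_{p+1}(\beta)=\mu_1(\beta)$, and \eqref{eq:holder} becomes
\[
 \Gamma_p(\kappa_pe^{-\eps})\le
 \frac{\mu_1(\beta-p^2\eps)-\mu_1(\beta)}{p^2}
 -\big(\mu_1(\beta-\eps)-\mu_1(\beta)\big).
\]
The function $\mu_1$ is finite, and it is convex because $\EE v$ is log-convex.
It therefore has a finite left derivative at $\beta$, and the right side is
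$o(\eps)$. This contradicts \eqref{eq:first}. Hence
$\Gamma_{p+1}(\kappa_p)>0$, which means that $\kappa_p<\kappa_{p+1}$.
\end{proof}

To state the first lemma, fix $t$. Let $\cP$ be the class of functionals
\[
 f(X)=\int\cos\ell(X)\,\pi(d\ell),
\]
where $\pi$ is a finite positive measure on linear forms
$\ell(X)=\sum_{m=1}^nk_m\cdot X_{s_m}$, with $k_m\in\R^{pd}$ and
$s_m\in[0,t]$. This class is closed under sums, products and exponentiation. By
\eqref{eq:fourier}, the integral in \eqref{eq:W} over any measurable set of
chains belongs to $\cP$. Its total mass is finite because $p\gamma G<1$.

Let $X$ and $X'$ be independent with law $P$, and put $U=X'+X$ and $V=X'-X$.
Condition on the times and the coordinate axes of all jumps of the pair. At the
$j$th jump, $U$ and $V$ move along the given axis with signs $\eps_j$ and
$\eps_j'$. The jump belongs to $X'$ if $\eps_j=\eps_j'$, and to $X$ otherwise.
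The four possibilities are equally likely, so all the signs are independent and
uniform. We say that $\Phi(X,X')$ is of \emph{positive type} if, for any given
times and axes, it is a positive semidefinite matrix indexed by the sign
vectors $(\eps,\eps')$.

\begin{lemma}\label{lem:ginibre}
Let $H,g\in\cP$ with $g>0$. Let $X$ and $X'$ be independent, with laws
proportional to $ge^HdP$ and $e^HdP$ respectively. If $\Phi$ is of positive
type and grows at most exponentially in the number of jumps, then
$E\Phi(X,X')\ge0$. In particular $EF(X)\le EF(X')$ if $F$ is $N_J$, $e^{N_J}$
or the square of a linear form. Consequently, for $J\subset[0,t]$,
\begin{equation}\label{eq:jumps}
 \Q_t[N_J]\le\Q^\circ_t[N_J]\le2dp\kappa|J|,\qquad
 \Q_t[e^{N_J}]\le\Q_t^\circ[e^{N_J}]\le e^{4dp\kappa|J|}.
\end{equation}
\end{lemma}

\begin{proof}
For a linear form $\ell$ put $a=\ell(U)/2$ and $a'=\ell(V)/2$. Given the times
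and axes, $a$ is a function of $\eps$ and $a'$ is the same function of $\eps'$.
We have
\[
 \cos\ell(X)=\cos a\cos a'+\sin a\sin a',\qquad
 \cos\ell(X)+\cos\ell(X')=2\cos a\cos a'.
\]
Hence $g(X)$ and $H(X)+H(X')$ are of positive type. By the entrywise product
theorem, so is $\Phi\,g(X)e^{H(X)+H(X')}$. Its conditional expectation under
$P\otimes P$ is the average of the entries of a positive semidefinite matrix,
and is therefore nonnegative. This proves the first claim.

Let $n_J=N_J(X)+N_J(X')$, which does not depend on the signs. The functions
\begin{gather*}
 \Psi_J:=N_J(X')-N_J(X)=\sum_{\text{jumps $j$ in }J}\eps_j\eps_j',\\
 e^{N_J(X')}-e^{N_J(X)}=2e^{n_J/2}\sinh(\Psi_J/2),\qquad
 \ell(X')^2-\ell(X)^2=\ell(U)\ell(V)
\end{gather*}
are of positive type, which gives the second claim. For \eqref{eq:jumps} take
first $(H,g)=(W^\circ,e^{W^\times})$ and then $(H,g)=(0,e^{W^\circ})$. Under $P$
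the variable $N_J$ is Poisson with mean $2dp\kappa|J|$.
\end{proof}

For the rest of this section assume that $d\ge5$. For a kernel
$h_\tau(x)=h_\tau(-x)\ge0$ put
\[
 [h]=\int_0^\infty\|h_\tau\|_2\,d\tau,\qquad
 I_J(h)=\sum_{i<j}\int_J\int_Jh_{|s-r|}(X^i_s-X^j_r)\,ds\,dr .
\]
Let $q^0(\tau)=q_\tau(0)$, and define, with convolution in time,
\[
 \varpi=\nu\sum_{k\ge2}(p\gamma)^k(q^0)^{*(k-1)},\qquad
 A=\int_0^\infty(1+\tau)^{5/4}\varpi(\tau)\,d\tau,\qquad
 B=\frac{\nu\gamma^2}{(1-p\gamma G)^2}.
\]

\begin{lemma}\label{lem:cut}
We have $A<\infty$. For every path and all $a\le b\le c$,
\begin{equation}\label{eq:cut}
 0\le W_{[a,b]}\le A(b-a),\qquad
 0\le W_{[a,c]}-W_{[a,b]}-W_{[b,c]}\le A,
\end{equation}
and the same holds for $W^\circ$, $W^\times$ and $w$. Moreover,
\begin{equation}\label{eq:cross}
 W_J^\times\le B\,I_J(q).
\end{equation}
Finally, with $z_t=E\exp w_{[0,t]}(X^1)$ and $\zeta=\lambda_1-\nu\gamma$,
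\begin{equation}\label{eq:z}
 e^{-A}e^{\zeta t}\le z_t\le e^{\zeta t}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rw}, $G'=\int(1+\tau)^{5/4}q^0(\tau)d\tau$ is finite. Convexity
gives $\int(1+\tau)^{5/4}(q^0)^{*m}(\tau)d\tau\le m^{5/4}G^{m-1}G'$. Hence
\begin{equation}\label{eq:A}
 A\le\nu(p\gamma)^2G'\sum_{m\ge1}m^{5/4}(p\gamma G)^{m-1}<\infty .
\end{equation}
The chains with $s_1\in ds$ and $s_k-s_1\in d\tau$ contribute at most
$\varpi(\tau)\,ds\,d\tau$ to \eqref{eq:W}. Those whose span contains a given
time therefore contribute at most $\int\tau\varpi(\tau)d\tau$. This proves
\eqref{eq:cut}.

A chain counted in $W^\times$ has two consecutive points with different labels.
Sum over the position of such a pair, and integrate out the other points from
the two ends of the chain. Each of these points gives a factor of at most
$p\gamma G$, and \eqref{eq:cross} follows.

By \eqref{eq:cut} and the independence of increments,
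$z_sz_t\le z_{s+t}\le e^Az_sz_t$. Fekete's lemma gives \eqref{eq:z}.
\end{proof}

\begin{lemma}\label{lem:heat}
Let $\mathcal F_s$ be the natural filtration of $X^1$. There is $C$, depending
only on $d$ and an upper bound for $A$, such that for all $\kappa\ge0$,
$0\le s\le s+\tau\le t$ and $y\in\Z^d$,
\[
 \Q_t^\circ\big(X^1_{s+\tau}-X^1_s=y\mid\mathcal F_s\big)
 \le C(1+\kappa\tau)^{-d/2}.
\]
\end{lemma}

\begin{proof}
Only one walk is involved, and we call it $X$. By \eqref{eq:cut} at the times
$s$ and $s+\tau$, the left side is at most $e^{2A}\Q_\tau^\circ(X_\tau=y)$. If
$\tau\le32$, the law of $X$ under $\Q_\tau^\circ$ has bounded density with
respect to the free walk, and the claim follows from the bound in
\eqref{eq:rw} with $\kappa$ in place of $\rho$.

Let $\tau>32$ and $l=\tau^{4/5}$. Discard from $w_{[0,\tau]}$ the chains with
$s_1<1$ and the chains with $s_k-s_1>l$. They contribute at most
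$A+\tau l^{-5/4}A=2A$. Thus it suffices to bound the probability of
$\{X_\tau=y\}$ under the law tilted by the remaining chains.

On the set of remaining chains $\omega=(s_1,\dots,s_k)$ define
\[
 \Lambda(d\omega)=\nu\gamma^k\prod_{m}q^0(s_{m+1}-s_m)\,ds_1\cdots ds_k,
 \qquad
 a_\omega(X)=\prod_m
 \frac{q_{s_{m+1}-s_m}(X_{s_{m+1}}-X_{s_m})}{q^0(s_{m+1}-s_m)}\le1 .
\]
Take a free walk $X$ and an independent Poisson process $\Pi$ with the finite
intensity $\Lambda$. Reweight their joint law by
$\prod_{\omega\in\Pi}a_\omega(X)$. The new marginal of $X$ is proportional to
$\exp(\int a_\omega(X)\Lambda(d\omega))\,dP$, so it is the tilted law we want.

Let $D$ be the set of times in $[0,\tau]$ that lie in no span of $\Pi$. It
contains $[0,1)$. Given $\Pi$, the weight does not involve the increments of
$X$ on $D$. Hence $X_\tau$ is the sum of a free walk at time $|D|$ and an
independent variable, and the conditional probability of $\{X_\tau=y\}$ is at
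most $C(1+\kappa|D|)^{-d/2}$.

Given $X$, the process $\Pi$ is Poisson with intensity
$a_\omega(X)\Lambda(d\omega)\le\Lambda(d\omega)$. Thus $|D|$ stochastically
dominates $|D_0|$, where $D_0$ is the uncovered set for intensity $\Lambda$.
Each time belongs to $D_0$ with probability at least $e^{-A}$. The variables
\[
 \big|D_0\cap[2ml,(2m+1)l]\big|,\qquad 0\le m<\lfloor\tau/(2l)\rfloor,
\]
are independent, since no span is longer than $l$. They lie in $[0,l]$ and have
mean at least $e^{-A}l$, and there are at least $\tau/(4l)$ of them. By
Hoeffding's inequality, $|D_0|\ge e^{-A}\tau/8$ except on an event of
probability at most $e^{-c\tau^{1/5}}$. The probability we seek is therefore at
most
\[
 C(1+\kappa\tau)^{-d/2}+C(1+\kappa)^{-d/2}e^{-c\tau^{1/5}}
 \le C(1+\kappa\tau)^{-d/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:khas}
There is $C_0$, depending only on $d$, $p$ and an upper bound for $A$, with the
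following property. If $\kappa>0$ and $C_0[h]\le\kappa$, then
$\Q^\circ_{t,x}[\exp I_{[0,t]}(h)]\le2$ for all $t$ and $x$.
\end{lemma}

\begin{proof}
By H\"older's inequality over the $\binom p2$ pairs, it suffices to show that
$\int_0^tv_s(X^1_s)ds$ has exponential moment at most $2$, where
\[
 v_s(y)=\binom p2\int_0^th_{|s-r|}(y-X^2_r)\,dr .
\]
Condition on $X^2$, which is independent of $X^1$. By Minkowski's inequality,
$\|v_s\|_2\le p^2[h]$. By Lemma \ref{lem:heat}, the law of $X^1_{s+\tau}$ given
$\mathcal F_s$ has $\ell^2$ norm at most $C(1+\kappa\tau)^{-d/4}$. Since
$d\ge5$, the conditional expectation of $\int_s^tv_r(X^1_r)dr$ given
$\mathcal F_s$ is at most
\[
 C[h]\int_0^\infty(1+\kappa\tau)^{-d/4}d\tau\le C[h]/\kappa .
\]
This is at most $1/2$ if $C_0$ is large. Write the $n$th power of
$\int_0^tv_s(X^1_s)ds$ as $n!$ times an integral over ordered times, and
condition successively from the last time. The $n$th moment is at most
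$n!\,2^{-n}$, and summing the exponential series finishes the proof.
\end{proof}

In the last two lemmas the horizon $T$ is an integer. For integers $m$ and
$a\le b$ define
\[
 \sigma_m^{ij}=\nu\gamma^2\int_m^{m+1}\!\!\int_m^{m+1}
 q_{|s-r|}(X^i_s-X^j_r)\,ds\,dr,\qquad
 S_{[a,b]}=\sum_{m=a}^{b-1}\sum_{i<j}\sigma_m^{ij}.
\]
The $\sigma_m^{ij}$ lie in $[0,\nu\gamma^2]$. They are the contributions to
$W^\times$ of disjoint sets of chains with two points. We fix
$0<\kappa_-<\kappa_+<\infty$. All constants below are uniform in
$\kappa\in[\kappa_-,\kappa_+]$, and they do not depend on how small
$\Gamma_p(\kappa)$ is.

\begin{lemma}\label{lem:contact}
There is $c>0$ such that, if $\kappa\in[\kappa_-,\kappa_+]$ and
$\Gamma_p(\kappa)>0$, then
\[
 \liminf_{T\to\infty}\frac1T\,\Q_T\big[S_{[0,T]}\big]\ge c .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: transfer matrices.} For $\eta\in[0,1]$, integers $n\ge0$ and
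$x,y\in\Z^{pd}$ let
\[
 K_n^\eta(x,y)=e^{-p\zeta n}
 E_x\big[\exp(W_{[0,n]}-\eta S_{[0,n]});\,X_n=y\big].
\]
These matrices are symmetric by time reversal, and bounded by Schur's test.
Since $S$ is additive, \eqref{eq:cut} gives
$K^\eta_mK^\eta_n\le K^\eta_{m+n}\le e^AK^\eta_mK^\eta_n$ entrywise. Hence
$e^A\|K_n^\eta\|$ is submultiplicative, and
$\|K_n^\eta\|^k\le\|K^\eta_{nk}\|$. It follows that
$F(\eta)=\lim_nn^{-1}\log\|K^\eta_n\|$ exists and that
\begin{equation}\label{eq:norm}
 e^{-A}e^{nF(\eta)}\le\|K_n^\eta\|\le e^{nF(\eta)}\qquad\text{for all }n .
\end{equation}
It is finite because $K_n^\eta(0,0)\ge e^{-Cn}$, and Lipschitz in $\eta$
because $0\le S_{[0,n]}\le Cn$.

Let $\Theta_n^\eta=\Q_n^\circ[\exp(W^\times_{[0,n]}-\eta S_{[0,n]})]$. By
\eqref{eq:z}, $\Theta_n^\eta\le e^{pA}\sum_yK_n^\eta(0,y)$. The terms with
$|y|\le n^2$ sum to at most $Cn^{pd}\|K_n^\eta\|$. The others sum to at most
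$e^{Cn}P(N_{[0,n]}>n^2)$, which is superexponentially small. Thus
\begin{equation}\label{eq:ThetaF}
 \limsup_{n\to\infty}n^{-1}\log\Theta_n^\eta\le F(\eta).
\end{equation}
By \eqref{eq:moment} and H\"older's inequality, every row sum of $K_n^0$ is at
most $e^{-p\lambda_1n}\EE[u(0,n)^p]$. Together with Schur's test and
\eqref{eq:ThetaF}, this shows that $F(0)=p\Gamma_p(\kappa)>0$.

Fix $\eta\in(0,1]$ so small that $F(\eta)>0$. Jensen's inequality gives
$\log\Theta_T^\eta\ge\log\Theta_T-\eta\Q_T[S_{[0,T]}]$. By \eqref{eq:ThetaF},
the lemma will follow once we prove that
\begin{equation}\label{eq:slope}
 F(0)-F(\eta)\ge c\eta,
\end{equation}
with $c$ independent of $\eta$ and $\kappa$.

\textit{Step 2: a path measure.} Choose a unit vector $\phi\ge0$ with
$\langle\phi,K^\eta_T\phi\rangle\ge\frac12\|K^\eta_T\|$. Let $\M$ be the
probability measure on paths with density proportional to
\[
 \phi(X_0)\,\phi(X_T)\exp(W_{[0,T]}-\eta S_{[0,T]})
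\]
with respect to $\sum_xP_x$. By \eqref{eq:norm} and Jensen's inequality,
\[
 TF(0)\ge\log\langle\phi,K_T^0\phi\rangle
 \ge TF(\eta)-A-\log2+\eta\,\M[S_{[0,T]}].
\]
Thus \eqref{eq:slope} holds if $\M[S_{[0,T]}]\ge cT$ for arbitrarily large $T$.

Let $\mathcal E$ be an event determined by the path on $[a,a+n]\subset[0,T]$,
where $a$ and $n$ are integers. We also regard it as an event on $[0,n]$. Let
$K^{\mathcal E}$ be the matrix $K_n^\eta$ with the expectation restricted to
$\mathcal E$. Cutting at $a$ and $a+n$ and using \eqref{eq:norm}, we get
\[
 \M(\mathcal E)\le e^{2A}\,
 \frac{\|K_a^\eta\|\,\|K^{\mathcal E}\|\,\|K^\eta_{T-a-n}\|}
 {\langle\phi,K_T^\eta\phi\rangle}
 \le2e^{3A}e^{-nF(\eta)}\|K^{\mathcal E}\| .
\]
By \eqref{eq:z}, the sum of row $x$ of $K^{\mathcal E}$ is at most
$\Q^\circ_{n,x}[e^{W^\times};\mathcal E]$. Column sums are row sums for the
time-reversed event $\mathcal E^*$. Schur's test now gives
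\begin{equation}\label{eq:event}
 \M(\mathcal E)\le Ce^{-nF(\eta)}
 \max_{\mathcal E'\in\{\mathcal E,\mathcal E^*\}}\ \sup_x\
 \Q^\circ_{n,x}\big[\exp W^\times_{[0,n]};\,\mathcal E'\big].
\end{equation}

\textit{Step 3: gaps between contacts.} Let
$\tilde q_\tau(y)=q_\tau(y)1\{\tau>R\text{ or }|y|>R\}$. By dominated
convergence $[\tilde q]\to0$ as $R\to\infty$. Fix an integer $R\ge1$ with
$10C_0B[\tilde q]\le\kappa_-$. Lemma \ref{lem:khas} gives
\begin{equation}\label{eq:far}
 \Q^\circ_{n,x}\big[\exp\big(10B\,I_{[0,n]}(\tilde q)\big)\big]\le2
 \qquad\text{for all }n,x.
\end{equation}
Let $T=(m^*+2)R$, and consider the windows $J_m=[mR,(m+2)R]$ for
$0\le m\le m^*$. Call $J_m$ a \emph{contact} if $|X^i_s-X^j_r|\le R$ for some
$i\ne j$ and $s,r\in J_m$. For $a<b$ let $\mathcal E_{a,b}$ be the event that
$J_a$ and $J_b$ are contacts and that no window between them is a contact.

Let $J=[aR,(b+2)R]$. Any $s,r\in J$ with $|s-r|\le R$ lie in a common window
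$J_m$ with $a\le m\le b$. Hence on $\mathcal E_{a,b}$ the integrands of
$I_J(q)$ and $I_J(\tilde q)$ agree outside $J_a^2\cup J_b^2$. By
\eqref{eq:cross},
\begin{equation}\label{eq:onE}
 W^\times_J\le C+B\,I_J(\tilde q)\qquad\text{on }\mathcal E_{a,b}.
\end{equation}

Next let $n=(b-a+2)R$. We claim that, for every $x$,
\begin{equation}\label{eq:last}
 \Q^\circ_{n,x}\big([n-2R,n]\text{ is a contact}\big)\le C(b-a)^{-d/2}.
\end{equation}
By \eqref{eq:cut}, at the cost of a constant factor we may let the path follow
$\Q^\circ_{n-2R,x}$ and then continue freely. Suppose that it makes $N$ jumps
in the free part. A contact forces $|X^i_{n-2R}-X^j_{n-2R}|\le R+N$ for some
$i\ne j$. By Lemma \ref{lem:heat} and the independence of the walks, this has
conditional probability at most $C(R+N)^d(b-a)^{-d/2}$. Averaging over the
Poisson variable $N$ proves \eqref{eq:last}.

The event $\mathcal E_{a,b}$ is invariant under time reversal of $J$. Combine
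\eqref{eq:event}--\eqref{eq:last} with H\"older's inequality for the exponents
$10$ and $10/9$. Since $F(\eta)>0$ and $9d/20\ge9/4$, we obtain
\begin{equation}\label{eq:gap}
 \M(\mathcal E_{a,b})\le C(b-a)^{-9/4}.
\end{equation}
If $k$ consecutive windows contain no contact, then
$W^\times\le BI(\tilde q)$ on their union. By \eqref{eq:event} and
\eqref{eq:far}, this event has $\M$-probability at most $Ce^{-kRF(\eta)}$.

\textit{Step 4: density of contacts.} Suppose that none of
$J_m,\dots,J_{m+L}$ is a contact. Then some $\mathcal E_{a,b}$ with $a<m$ and
$b>m+L$ occurs, or else the run without contacts reaches $J_0$ or $J_{m^*}$. By
Step 3, the probability of this is at most
\[
 C\sum_{k>L}k\cdot k^{-9/4}+Ce^{-mRF(\eta)}+Ce^{-(m^*-m-L)RF(\eta)} .
\]
Fix $L$ so that the first term is at most $1/2$. This choice does not depend on
$\eta$ or $\kappa$. The sum over $m$ of the other two terms stays bounded as
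$T\to\infty$. Each window belongs to at most $L+1$ such groups. Hence for large
$T$ the expected number of contacts is at least $c_1T$, where
$c_1=1/(3R(L+1))$.

By \eqref{eq:event} and \eqref{eq:cut},
$\M(N_{J_m}>M)\le CP(N_{[0,2R]}>M)$. Fix $M$ so that this is at most $c_1R/2$.
There are at most $T/R$ windows, so the expected number of contacts with at
most $M$ jumps is at least $c_1T/2$. In such a window some pair $i\ne j$
satisfies $|X_s^i-X^j_r|\le R+M$ for all $s,r\in J_m$. Therefore
\[
 S_{J_m}\ge\nu\gamma^2\int_0^1\!\!\int_0^1\min_{|y|\le R+M}q_{|s-r|}(y)\,ds\,dr>0 .
\]
Every unit interval $[k,k+1]$ lies in at most two windows. Thus
$\M[S_{[0,T]}]\ge cT$ for all large multiples $T$ of $R$, which proves
\eqref{eq:slope}.
\end{proof}

\begin{lemma}\label{lem:deficit}
There is $c>0$ such that, if $\kappa\in[\kappa_-,\kappa_+]$ and
$\Gamma_p(\kappa)>0$, then
\[
 \liminf_{T\to\infty}\frac1T\Big(\Q_T^\circ[N_{[0,T]}]-\Q_T[N_{[0,T]}]\Big)\ge c .
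\]
\end{lemma}

\begin{proof}
Write $\sigma_m=\sigma_m^{12}$ and $Z_s=X^1_s-X^2_s$. For integers
$0\le a<b<T$ put
\[
 \delta(a,b)=\Q_T^\circ\big[|Z_b-Z_a|^2\big]-\Q_T\big[|Z_b-Z_a|^2\big].
\]
We bound $\delta(a,b)$ from below by means of contacts, and from above by means
of jumps.

\textit{Step 1.} Write $\exp W^\times_{[0,T]}=g_1+g_2$, where
\[
 g_1=(e^{\sigma_a+\sigma_b}-\sigma_a\sigma_b)\,
 e^{W^\times-\sigma_a-\sigma_b},\qquad
 g_2=\sigma_a\sigma_b\,e^{W^\times-\sigma_a-\sigma_b}.
\]
The functional $W^\times-\sigma_a-\sigma_b$ belongs to $\cP$, and the power
series of $e^{x+y}-xy$ has nonnegative coefficients. Hence $g_1\in\cP$ and
$g_1>0$. This splitting writes $\Q_T$ as a mixture of two laws, and the second
has weight
\[
 \theta=\Q_T[\sigma_a\sigma_be^{-\sigma_a-\sigma_b}]\ge c\,\Q_T[\sigma_a\sigma_b].
\]
Apply Lemma \ref{lem:ginibre} to the first law, with $H=W^\circ$ and $g=g_1$.
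We get
\[
 \Q_T\big[|Z_b-Z_a|^2\big]\le(1-\theta)\,\Q_T^\circ\big[|Z_b-Z_a|^2\big]
 +\Q_T\big[\sigma_a\sigma_b|Z_b-Z_a|^2\big].
\]
For $s,r\in[a,a+1]$ we have $|Z_a|\le|X^1_s-X^2_r|+N_{[a,a+1]}$. By
\eqref{eq:rw} it follows that $\sigma_a|Z_a|^2\le C(1+N_{[a,a+1]}^2)$, and the
same holds at $b$. By \eqref{eq:jumps}, the last expectation above is at most
$C$.

Lemma \ref{lem:heat} shows that under $\Q_T^\circ$ each value of $Z_b-Z_a$ has
probability at most $C(b-a)^{-d/2}$. Its second moment is therefore at least
$c(b-a)-C$. Altogether,
\begin{equation}\label{eq:deltalow}
 \delta(a,b)\ge c\,(b-a)\,\Q_T[\sigma_a\sigma_b]-C .
\end{equation}

\textit{Step 2.} Divide $\{0,\dots,T-1\}$ into $\lfloor T/L\rfloor$ blocks of
$L$ consecutive integers and a remainder. Write $\mathrm{Av}$ for the average
over the blocks, and $\Sigma$ for the sum of $\sigma_m$ over a block. By Lemma
\ref{lem:contact} and exchangeability of the walks, there is $c_2>0$,
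independent of $L$, such that $\mathrm{Av}\,\Q_T[\Sigma]\ge c_2L$ for large
$T$. Thus $\mathrm{Av}\,\Q_T[\Sigma^2]\ge c_2^2L^2$. Within a block, for any
$\alpha>0$,
\[
 \sum_{a<b}(b-a)\sigma_a\sigma_b\ge
 \frac{\alpha L}2\Big(\Sigma^2-(2\alpha L+1)L(\nu\gamma^2)^2\Big).
\]
Choose $\alpha$ small in terms of $c_2$. For $L$ large, \eqref{eq:deltalow}
gives
\begin{equation}\label{eq:avlow}
 \mathrm{Av}\sum_{a<b}\delta(a,b)\ge cL^3-CL^2\ge2L^2 .
\end{equation}
Fix such an $L$.

\textit{Step 3.} Let $X$ and $X'$ be independent with laws $\Q_T$ and
$\Q_T^\circ$. Let $J=[kL,(k+1)L]$ be the time interval of a block, and let
$a<b$ lie in that block. Use the notation $n_J$ and $\Psi_J$ from the proof of
Lemma \ref{lem:ginibre}. Given the times and axes of the jumps,
\[
 \Phi:=|Z'_b-Z'_a|^2-|Z_b-Z_a|^2=\sum_{r=1}^d(\chi_r\cdot\eps)(\chi_r\cdot\eps'),
\]
where $\eps$ and $\eps'$ are the signs of the jumps in $J$. Here
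$\chi_r\in\{0,\pm1\}^{n_J}$ records the effect of these jumps on the $r$th
coordinate of $Z_b-Z_a$. The vectors $\chi_r$ have disjoint supports, so
$\sum_r\chi_r\chi_r^{\top}\le n_J\,\mathrm{Id}$ as quadratic forms. Hence for
any $M$ the function $M\Psi_J-1\{n_J\le M\}\Phi$ is of positive type. Since
$|\Phi|\le n_J^2$, Lemma \ref{lem:ginibre} gives
\[
 \delta(a,b)=E\Phi\le M\,E\Psi_J+E[n_J^2;\,n_J>M].
\]
By \eqref{eq:jumps} we can fix $M$, depending on $L$ and $\kappa_+$, so that
the last term is at most $1$. A block contains at most $L^2/2$ pairs $a<b$.
Comparing with \eqref{eq:avlow}, we find $\mathrm{Av}\,E\Psi_J\ge3/M$.

The remainder interval contributes a nonnegative amount, by \eqref{eq:jumps}.
Therefore, for large $T$,
\[
 \Q_T^\circ[N_{[0,T]}]-\Q_T[N_{[0,T]}]\ge3\lfloor T/L\rfloor/M .\qedhere
\]
\end{proof}

\section{Examples of Phase Diagrams}\label{sec:ex}

Theorem \ref{thm:known} and \eqref{eq:mono} give the explicit bound
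\begin{equation}\label{eq:lower}
 \kappa_p\ge\frac{\Gamma_p(0)}{2d}
 =\frac{(p-1)\,\nu\gamma^2G}{2d\,(1-\gamma G)(1-p\gamma G)} .
\end{equation}
We use it in two situations, both with $d\ge5$.

\begin{example}[Three finite exponents]
Suppose that $1/4\le\gamma G<1/3$, so that $\lambda_1,\lambda_2,\lambda_3$ are
the only finite exponents. There are exactly three phases:
\[
 \begin{array}{ll}
 \lambda_1<\lambda_2<\lambda_3 & \text{for }0\le\kappa<\kappa_2,\\[2pt]
 \lambda_1=\lambda_2<\lambda_3 & \text{for }\kappa_2\le\kappa<\kappa_3,\\[2pt]
 \lambda_1=\lambda_2=\lambda_3 & \text{for }\kappa\ge\kappa_3 .
 \end{array}
\]
Theorem \ref{thm:strict} says that the middle phase is present for every
density $\nu$. Now fix $\nu$ and $\rho$, and let $\gamma G\uparrow1/3$. By
\eqref{eq:lower}, $\kappa_3\to\infty$. By \eqref{eq:upper} and \eqref{eq:A}
with $p=2$, $\kappa_2$ stays bounded. The middle phase then becomes arbitrarily
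wide.
\end{example}

\begin{example}[Weak coupling]
Fix $d$, $\rho$ and $p\ge3$, and suppose that $p\gamma G\le1/2$ and
$\nu\gamma^2\le1$. By \eqref{eq:A}, $A$ is bounded uniformly in such $\nu$ and
$\gamma$, and $B\le4\nu\gamma^2$. From \eqref{eq:upper}, \eqref{eq:lower} and
Theorem \ref{thm:strict} we obtain
\[
 \frac{G}{2d}\,\nu\gamma^2\le\kappa_2<\kappa_3<\dots<\kappa_p\le C\nu\gamma^2,
\]
where $C$ depends only on $d$, $\rho$ and $p$. All $p-1$ transitions occur on
the scale $\nu\gamma^2$, which is the variance of the potential
$\gamma\xi(0,0)$.
\end{example}

\end{document}
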